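\documentclass[12pt]{amsart}

\newcommand{\stopthm}{\hfill$\square$}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\title[The holographic formula for $Q$-curvature]
{The Holographic Formula for $Q$-Curvature by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short algebraic proof of the formula of Graham and Juhl
\cite{GJ} for Branson's $Q$-curvature \cite{B}.

\begin{theorem}[Graham--Juhl]\label{main}
Let $g$ be a metric of any signature on a manifold of even dimension $n$,
and put $c_N=(-1)^N[2^{2N}N!(N-1)!]^{-1}$. Then
\begin{equation}\label{formula}
2nc_{n/2}Q=nv^{(n)}+\sum_{k=1}^{n/2-1}(n-2k)\,p_{2k}^*v^{(n-2k)}.
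\end{equation}
\end{theorem}

The functions $v^{(2k)}$ are read off from the volume form of a Poincar\'e
metric for $g$, and the operators $p_{2k}$ from the Taylor series of its
harmonic functions. A star denotes the formal adjoint with respect to
$dv_g$. All definitions are given in \S\ref{deriv}.

The proof rests on one observation. The recursion which produces the
$p_{2k}$, and whose last step produces the GJMS operator, is a finite linear
system. \emph{When the equations are multiplied by the volume density and
listed in reverse order, the matrix of this system is symmetric.} So the
$p_{2k}^*$ solve the adjoint system. This expresses the GJMS operator in
terms of the $p_{2k}^*$ and one column of the matrix, and the constant term
of that expression gives \eqref{formula}.

The proof in \cite{GJ} starts from a theorem of Fefferman and Graham
\cite{FG1} which identifies $Q$ with a logarithmic coefficient in a solution
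of a Poisson equation. It then compares the divergent terms in Green's
identity on a truncated collar. The work closest to ours is Juhl's \cite{J}.
He applies Green's formula to eigenfunctions with generic eigenvalue, obtains
an identity between rational families of operators, and evaluates it at a
pole using the self-adjointness of the GJMS operators. The result is the
subcritical formula \eqref{sub} below. He notes that it continues formally
to \eqref{formula}, and proves the critical case separately with the help of
a second identity from \cite{GJ}. Juhl and {\O}rsted \cite{JO} derive
equivalent formulae by factoring residue families into shift operators.

The argument here starts from the definitions of the GJMS operators and of
$Q$. It needs no asymptotics of integrals, no logarithms and no meromorphic
families, and it assumes neither the theorem of \cite{FG1} nor the
self-adjointness of the GJMS operators. Two of its ingredients appear in
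\cite{FG3}: the self-adjointness of the tangential Laplacian multiplied by
the volume density, and the extraction of Branson's factor $n/2-N$ by
applying the Laplacian to a pure power. The symmetry of our matrix is an
algebraic counterpart of the symmetry of the renormalized Dirichlet form used
in \cite{FG1} and \cite{CY}.

Theorem~\ref{main} is proved in \S\ref{deriv}. In \S\ref{related}, which is
not needed for that proof, we show that the same matrix gives
\eqref{formula} without varying the dimension if $Q$ is defined as in
\cite{FG1}.

\section{Derivation}\label{deriv}

We first recall the definitions, all of which are local. Fix $N\geq 1$.
Since $Q$ is defined by continuation in the dimension, we let $(M,g)$ have
any even dimension $n\geq 2N$, and put
$$
\la=n/2-N.
$$
Theorem~\ref{main} concerns the case $\la=0$. Call a tensor or differential
operator built from $g$ \emph{universal} if, in all these dimensions, it is
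given by one linear combination of contractions of the metric, the curvature
and covariant derivatives, with coefficients rational in $n$ and finite for
$n\geq 2N$. Products and adjoints of universal operators are universal. The
sign convention for Laplacians is $\Delta=-\nabla^i\nabla_i$.

A Poincar\'e metric for $g$ is a metric $g_+=x^{-2}(dx^2+g_x)$, with $x>0$
small and $g_x$ a smooth family of metrics with $g_0=g$, such that
$\Ric(g_+)+ng_+$ is $O(x^{n-2})$ and has $g_+$-trace $O(x^{n+2})$. Such
metrics exist, and $g_x=\sum_{k=0}^{n/2}g^{(2k)}x^{2k}+O(x^{n+1})$. The
Einstein condition gives $(n-2k)g^{(2k)}+(\tr_g g^{(2k)})g$, or only its
trace when $2k=n$, as a polynomial in the earlier coefficients, the curvature
and their covariant derivatives; see \cite[\S2]{G} and \cite{FG2}. Solving
for the trace requires division by $n-k$, and solving for the rest requires
division by $n-2k$. So $g^{(2k)}$ for $k<N$ and $\tr_g g^{(2N)}$ are
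universal. Hence so are the coefficients in
$$
v=\frac{dv_{g_x}}{dv_g}=\sum_{k=0}^{N}v^{(2k)}x^{2k}+O(x^{2N+1}),
\qquad v^{(0)}=1.
$$

For $f\in C^\infty(M)$ there is exactly one function of the form
$$
u=\sum_{j=0}^{N-1}x^{\la+2j}\,p_{2j}f,\qquad p_0f=f,
$$
with $(\Delta_{g_+}-\la(n-\la))u=O(x^{\la+2N})$; the recursion for the
$p_{2j}$ is written out below. When $\la=0$, this is the expansion of a
harmonic function and the $p_{2j}$ are the operators in Theorem~\ref{main}.
The leading error term is the GJMS operator $P_{2N}=\Delta^N+\cdots$:
\begin{equation}\label{gjms}
\big(\Delta_{g_+}-\la(n-\la)\big)u
=-4Nc_N\,x^{\la+2N}P_{2N}f+O(x^{\la+2N+1}).
\end{equation}
This is the construction of $P_{2N}$ in \cite{GJMS} as an obstruction to
harmonic extension, written in terms of $g_+$. See
\cite[Propositions 4.2, 4.3]{GZ}, where the error is cancelled by adding
$-2c_NP_{2N}f\,x^{\la+2N}\log x$ to $u$.

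Finally, Branson's $Q_{2N}$ is the universal scalar such that
\begin{equation}\label{Qdef}
P_{2N}1=\la\,Q_{2N},
\end{equation}
and $Q$ is $Q_{2N}$ in dimension $n=2N$; see \cite{B} and \cite[\S2]{FG1}.
Equation \eqref{Qdef} determines $Q_{2N}$ also in that dimension, by a
standard device which Branson attributes to Graham: on
$M^{2N}\times\R^{n-2N}$, the value of a universal scalar at a point is a
rational function of $n$, so is determined by its values for $n>2N$.

\bigskip
\noindent
{\it Proof of Theorem~\ref{main}.}
Put $\theta=x\pa_x$. Since $dv_{g_+}=x^{-n-1}v\,dx\,dv_g$, the divergence
form of the Laplacian is
\begin{equation}\label{lap}
v\Delta_{g_+}w=(n-\theta)(v\,\theta w)+x^2v\Delta_{g_x}w.
\end{equation}
Write $x^2v\Delta_{g_x}=\sum_{l=0}^{N}L_{2l}\,x^{2l}+O(x^{2N+1})$, so that
$L_0=0$. Each $L_{2l}$ annihilates constants, and is self-adjoint for $dv_g$
because $\Delta_{g_x}$ is self-adjoint for $v\,dv_g$. It is universal, since
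it involves only the $g^{(2k)}$ with $k<N$.

For $0\leq i,j\leq N-1$ and $a\in C^\infty(M)$, let $m_{ij}a$ be the
coefficient of $x^{n-\la-2i}$ in
$$
v\big(\Delta_{g_+}-\la(n-\la)\big)(x^{\la+2j}a).
$$
As $n-\la=\la+2N$, the exponent has increased by $2l$, where $l=N-i-j$. In
\eqref{lap}, $\theta$ contributes the factor $\la+2j$ and $n-\theta$
contributes $\la+2i$. Since $(\la+2i)(\la+2j)-\la(\la+2N)=4ij-2\la l$, we get
\begin{equation}\label{matrix}
m_{ij}=(4ij-2\la l)\,v^{(2l)}+L_{2l},\qquad l=N-i-j,
\end{equation}
with $m_{ij}=0$ if $l<0$. In particular, $m_{ij}=m_{ji}=m_{ij}^*$.

Multiplying \eqref{gjms} by $v$ and comparing coefficients gives
\begin{equation}\label{rows}
\sum_j m_{0j}\,p_{2j}=-4Nc_NP_{2N},\qquad\quad
\sum_j m_{ij}\,p_{2j}=0\quad (i\geq 1).
\end{equation}
The equation with $i=N-k$ reads
$4k(N-k)p_{2k}=-\sum_{j<k}m_{N-k,j}\,p_{2j}$. This determines the $p_{2k}$
and shows that they are universal. By symmetry, the adjoints of the equations
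with $i\geq1$ are
\begin{equation}\label{columns}
\sum_i p_{2i}^*\,m_{ij}=0\quad (j\geq 1).
\end{equation}
Now evaluate $\sum_{i,j}p_{2i}^*\,m_{ij}\,p_{2j}$ in two ways, summing first
over $j$ by \eqref{rows}, or first over $i$ by \eqref{columns}. As $p_0$ is
the identity, the result is
\begin{equation}\label{operator}
-4Nc_NP_{2N}=\sum_i p_{2i}^*\,m_{i0}.
\end{equation}
Apply this to the function $1$. By \eqref{matrix},
$m_{i0}1=-\la(2N-2i)v^{(2N-2i)}$, so
$$
4Nc_NP_{2N}1=\la\sum_{i=0}^{N-1}(2N-2i)\,p_{2i}^*v^{(2N-2i)}.
$$
The sum is universal. By the definition \eqref{Qdef}, therefore,
\begin{equation}\label{sub}
4Nc_NQ_{2N}=\sum_{i=0}^{N-1}(2N-2i)\,p_{2i}^*v^{(2N-2i)}
\end{equation}
for all even $n\geq 2N$. The case $n=2N$ is \eqref{formula}.
\stopthm

\medskip
For $n>2N$, equation \eqref{sub} is the main theorem of \cite{J} in even
dimensions. The double sum used above is visibly self-adjoint, so we have
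also reproved the result of \cite{GZ} that $P_{2N}^*=P_{2N}$.

As an example take $N=2$. If $\mathsf P$ is the Schouten tensor and $J$ its
trace, then $v^{(2)}=-\frac12J$ and $v^{(4)}=\frac18(J^2-|\mathsf P|^2)$.
The matrix is
$$
(m_{ij})=
\begin{pmatrix}
L_4-4\la v^{(4)}&\Delta+\la J\\
\Delta+\la J&4
\end{pmatrix}.
$$
Its second row gives $p_2=-\frac14(\Delta+\la J)$, and \eqref{sub} becomes
the familiar formula
$$
Q_4=16v^{(4)}+8p_2^*v^{(2)}=\Delta J+\frac n2J^2-2|\mathsf P|^2.
$$

\section{A Related Identity}\label{related}

From now on $n=2N$, so that $\la=0$. Fefferman and Graham \cite{FG1} showed
that there are unique $a_j,B\in C^\infty(M)$ for which
$$
U=\log x+\sum_{j=1}^{N-1}a_jx^{2j}+Bx^n\log x
$$
satisfies $\Delta_{g_+}U=n+O(x^{n+1}\log x)$, and that $B=-2c_{n/2}Q$. The
last relation is often taken as the definition of $Q$, and it is the starting
point of \cite{GJ}. The coefficient $B$ can be computed directly from
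\eqref{columns}.

\begin{proposition}\label{logcoeff}
$$
-nB=\sum_{i=0}^{N-1}(n-2i)\,p_{2i}^*v^{(n-2i)}.
$$
\end{proposition}

\begin{proof}
By \eqref{lap},
$$
v\Delta_{g_+}\log x=nv-\theta v,\qquad
v\Delta_{g_+}(Bx^n\log x)=-nBx^n+O(x^{n+1}\log x).
$$
So the coefficient of $x^{n-2i}$ in the equation for $U$, multiplied by $v$,
is
$$
\sum_{j\geq 1}m_{ij}\,a_j=(n-2i)v^{(n-2i)}+nB\,\delta_{i0},
\qquad 0\leq i\leq N-1.
$$
Apply $p_{2i}^*$ and sum over $i$. The left side vanishes by
\eqref{columns}.
\end{proof}

Equation \eqref{columns} came only from the recursion defining the $p_{2k}$.
Thus if $Q$ is defined by $B=-2c_{n/2}Q$, Proposition~\ref{logcoeff} proves
Theorem~\ref{main} with no reference to GJMS operators or to other
dimensions. With Branson's definition, Proposition~\ref{logcoeff} and
Theorem~\ref{main} together reprove the relation $B=-2c_{n/2}Q$ in every
signature.

\end{document}
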